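\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={16cm,22cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem*{assA}{Assumption H$_0$}
\newtheorem*{assB}{Assumption H$_1(p)$}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\cvf}{\rightharpoonup}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[A short proof of double-porosity homogenization]{A short proof of stochastic homogenization\\ for the double-porosity model}
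\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonhomme, Duerinckx, and Gloria proved almost sure homogenization of the double-porosity model for random inclusions that may be arbitrarily large and arbitrarily close to one another. They assume an extension property with loss of integrability, together with uniform $L^q$ elliptic estimates in the inclusions. We give a short proof of their theorem, based on the ergodic theorem and on orthogonality in $L^2$. It shows that the elliptic regularity assumption can be dropped, and it also yields a corrector result.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The double-porosity model describes diffusion in a conducting matrix that contains many inclusions of size $\e$ and of conductivity $\e^2$. At this contrast, crossing an inclusion takes a time of order one, so the inclusions resonate with the macroscopic flow and modify the effective equation. Given a random union of inclusions $F=\cup_nI_n\subset\R^d$ and a bounded Lipschitz domain $D\subset\R^d$, let $\chi_\e$ be the indicator function of $F_\e(D):=\cup\{\e I_n:\e I_n\subset D\}$. For $f\in L^2(D)$, we study the weak solution $u_\e\in H^1_0(D)$ of
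\begin{equation}\label{eq:dp}
u_\e-\nabla\cdot(1-\chi_\e+\e^2\chi_\e)\nabla u_\e=f,\qquad\text{in $D$}.
\end{equation}

We first review what is known. The periodic theory goes back to Arbogast, Douglas, and Hornung~\cite{ADH} and to Allaire~\cite{Allaire}. Zhikov~\cite{Zhikov} recast it in terms of two-scale convergence with respect to a measure, where a connectedness condition takes the place of extension operators, and Zhikov and Piatnitski~\cite{ZP} carried that method over to random measures. Random inclusions that are uniformly bounded and separated were treated by stochastic two-scale convergence in~\cite{BMP,CCV}. For partially degenerate systems, see~\cite{KS} in the periodic case and~\cite{CCSV} in the random case, the latter again for bounded and separated inclusions.

These two geometric restrictions were lifted by Bonhomme, Duerinckx, and Gloria~\cite[Theorem~1.1]{BDG}. In their setting, functions of finite energy in the matrix only have extensions in $W^{1,p}$ for some $p>1$, and they make up for this loss by assuming uniform $L^{p'}$ gradient estimates in the inclusions. The present note contains the following.
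\begin{enumerate}[---]
\item\emph{Homogenization without elliptic regularity:}\\
We give a short self-contained proof of~\cite[Theorem~1.1]{BDG} that does not use the $L^{p'}$ estimates, see Theorem~\ref{th:main}.
\smallskip\item\emph{Strong convergence:}\\
The same computations give a corrector result, see Theorem~\ref{th:corr}.
\end{enumerate}
The error estimates obtained in~\cite{BDG} under stronger assumptions are a separate matter, which we do not revisit.

\subsection{Qualitative theory}
We work under two assumptions, where $1<p\le2$ and where $B$ is the unit ball at the origin. They are compared with those of~\cite{BDG} in Section~\ref{sec:ass}.

\begin{assA}
The random set $F=\cup_nI_n$ is stationary and ergodic,\footnote{As usual, this is encoded by a measurable, measure-preserving, ergodic action $(\tau_x)_{x\in\R^d}$ on the probability space $(\Omega,\mathbb P)$, with $F(\tau_x\omega)=F(\omega)-x$. A random field is stationary if it has the form $\theta(\tau_x\omega)$, and we identify it with the random variable $\theta$. The $I_n$'s are the connected components of $F$, and their numbering plays no role.} with $0<\E[\mathds1_F]<1$. Almost surely, the $I_n$'s are pairwise disjoint bounded Lipschitz domains.
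\end{assA}

\begin{assB}[Extension property]
Almost surely, there is a constant $C_0$ and, for all small enough $\e>0$, a map $P_\e:H^1_0(B)\to W^{1,p}_0(2B)$ such that every $w\in H^1_0(B)$ satisfies
\[P_\e w=w\quad\text{in $B\setminus\e F$},\qquad\|\nabla P_\e w\|_{L^p(2B)}\le C_0\|\nabla w\|_{L^2(B\setminus\e F)}.\]
As in~\cite{BDG}, equality in $B\setminus\e F$ includes equality of the traces on the boundaries of the inclusions.
\end{assB}

The limit problem involves two cell quantities. The first is the stationary field $v:=\sum_nv_n$, where $v_n\in H^1_0(I_n)$ is the unique weak solution of
\begin{equation}\label{eq:v}
v_n-\triangle v_n=1,\qquad\text{in $I_n$},
\end{equation}
extended by zero. The second is the effective conductivity of the perforated medium,
\begin{equation}\label{eq:a}
\xi\cdot\bar a\xi:=\inf\Big\{\E\big[\mathds1_{\R^d\setminus F}|\xi+\nabla\gamma|^2\big]:\gamma\in H^1_\loc(\R^d;L^2(\Omega)),\ \nabla\gamma\text{ stationary},\ \E[\nabla\gamma]=0\Big\}.
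\end{equation}

\begin{theor}[Qualitative homogenization]\label{th:main}
Assume {\rm H$_0$} and {\rm H$_1(p)$} for some $1<p\le2$. Then $0<\E[v]<1$, and~\eqref{eq:a} defines a symmetric positive-definite matrix $\bar a$. For any bounded Lipschitz domain $D$ and any $f\in L^2(D)$, the solution of~\eqref{eq:dp} satisfies almost surely, as $\e\downarrow0$,
\begin{equation}\label{eq:conv}
u_\e\cvf\bar u+\E[v](f-\bar u),\qquad(1-\chi_\e)\nabla u_\e\cvf\bar a\nabla\bar u,\qquad\text{weakly in $L^2(D)$},
\end{equation}
where $\bar u\in H^1_0(D)$ is the unique weak solution of
\begin{equation}\label{eq:hom}
(1-\E[v])\bar u-\nabla\cdot\bar a\nabla\bar u=(1-\E[v])f,\qquad\text{in $D$}.
\end{equation}
\end{theor}

The proof in~\cite{BDG} extends $u_\e$ and the correctors into the inclusions, and then has to deal with their poor integrability. This takes an $L^p$ theory in the inclusions, two families of approximate correctors, the subadditive ergodic theorem, the homogenization theorem for perforated media, and a truncation argument. None of these is used here, because we extend neither the solution nor the correctors. We apply $P_\e$ only to explicit test functions, in Lemma~\ref{lem:ext}, and the exponent $p$ never appears again.

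The idea is to multiply $u_\e$ and its gradient by rescaled stationary fields. By the energy bound, the fields for which such a product tends to zero form a \emph{closed} subspace of $L^2(\Omega)$. It is thus enough to treat divergences and gradients, for which one integrates by parts. This gives an averaging result, Lemma~\ref{lem:av}, from which we read off both the resonant term and the effective flux.

The devices of approximating by divergences under a connectedness condition, and of testing with solenoidal fields carried by the matrix, come from Zhikov's method~\cite{Zhikov,ZP}. Relatedly, the kernel of the degenerate energy is central in~\cite{KS}, and a projection formula replaces correctors in~\cite{CCSV}. What we add is that H$_1(p)$ supplies all the input these devices need, and that applying the approximation to the pair $(u_\e,\e\nabla u_\e)$ leads directly to~\eqref{eq:conv}, with no two-scale limit to construct.

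\medskip
To describe the oscillations, let $J_i\in L^2(\Omega)^d$ be the cell flux in the direction $e_i$, that is, the limit of $\mathds1_{\R^d\setminus F}(e_i+\nabla\gamma)$ along minimizing sequences in~\eqref{eq:a}; see Lemma~\ref{lem:cell}. Repeated indices are summed.

\begin{theor}[Corrector result]\label{th:corr}
In the setting of Theorem~\ref{th:main}, we have almost surely
\[u_\e-\bar u-v(\tfrac\cdot\e)(f-\bar u)\to0,\qquad\text{strongly in $L^2(D)$}.\]
If moreover $\nabla\bar u\in L^\infty(D)$, then almost surely $(1-\chi_\e)\nabla u_\e-J_i(\tfrac\cdot\e)\nabla_i\bar u\to0$ strongly in $L^2(D)$.
\end{theor}

This is the counterpart of~\cite[Theorem~1.3]{BDG}, where $\nabla\bar u\in L^\infty(D)$ is assumed for both convergences.

\subsection{Discussion of the assumptions}\label{sec:ass}
Our assumptions are a part of those of~\cite[Theorem~1.1]{BDG}. We have removed the elliptic regularity assumption H$_2(p')$, the stationary extension operator that forms the second half of their H$_1(p)$, and the topological connectedness of $\R^d\setminus F$. The condition $\E[\mathds1_F]>0$ only says that there are inclusions. Hence Theorem~\ref{th:main} contains~\cite[Theorem~1.1]{BDG}. Geometric criteria for the extension property can be found in~\cite[Section~1.3]{BDG}.

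The set $B\setminus\e F$ contains the boundaries of the inclusions that lie in $B$, and equality of traces there is used in the proof of~\cite[Lemma~2.1]{BDG}, where $u_\e$ and its extension differ by an element of $W^{1,p}_0(F_\e(D))$. It follows from equality almost everywhere if, for instance, almost every point of each $\partial I_n$ has a neighborhood that meets no other inclusion. In general it cannot be omitted. Indeed, take a periodic array of separated discs and split each disc along a diameter into two inclusions. This lowers $\E[v]$, although it changes $F$ only by a null set and leaves the equation unchanged away from $\partial D$.

\section{Qualitative theory}
Section~\ref{sec:erg} collects what we need from ergodic theory, and Section~\ref{sec:cell} deals with the cell problems. The averaging result is proved in Section~\ref{sec:av}, and the two theorems are deduced in Sections~\ref{sec:main} and~\ref{sec:corr}. Throughout, $0<\e\le1$, and we write
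\[m:=\mathds1_{\R^d\setminus F},\qquad\theta^\e:=\theta(\tfrac\cdot\e)\quad\text{for a stationary field $\theta$}.\]
We denote by $\Hc$ the space of stationary fields $z$ with realizations in $H^1_\loc(\R^d)$ and with $z,\nabla z$ square-integrable on $\Omega$, and we set $\Hc_0:=\{z\in\Hc:mz=0\}$.

\subsection{Ergodic theorem}\label{sec:erg}
We use three textbook facts on stationary fields, see e.g.~\cite[Chapter~7]{JKO}.
\begin{enumerate}[(E1)]
\item\emph{Ergodic theorem.} If $\theta\in L^s(\Omega)$ with $s\in\{1,2\}$, then almost surely $\theta^\e\cvf\E[\theta]$ weakly in $L^s_\loc(\R^d)$. In particular, if $\theta\in L^2(\Omega)$, then almost surely $\|\psi\theta^\e\|_{L^2(\R^d)}\to\|\psi\|_{L^2(\R^d)}\|\theta\|_{L^2(\Omega)}$ for all bounded $\psi$ with compact support.
\smallskip\item\emph{Weak formulation.} If $\alpha\in L^2(\Omega)$ and $\beta\in L^2(\Omega)^d$ satisfy $\E[\alpha z+\beta\cdot\nabla z]=0$ for all $z\in\Hc$, then almost surely $\nabla\cdot\beta=\alpha$ in $\Dc'(\R^d)$. (Choosing $z=\psi\ast Z$, with $\psi\in C^\infty_c(\R^d)$ and $Z\in L^2(\Omega)$, gives $\E[Z\int(\alpha\psi+\beta\cdot\nabla\psi)]=0$.)
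\smallskip\item\emph{Density of gradients.} The infimum in~\eqref{eq:a} can be restricted to $\gamma\in\Hc$. (If $\gamma$ is admissible, then $\gamma-\fint_{B(\cdot,R)}\gamma$ belongs to $\Hc$, and its gradient tends to $\nabla\gamma$ in $L^2(\Omega)$ as $R\uparrow\infty$ by the mean ergodic theorem.)
\end{enumerate}
The ergodic theorem has the following two consequences. The second one disposes of the inclusions cut by $\partial D$, which may reach deep into $D$ since diameters are unbounded.

\begin{lem}\label{lem:erg}
Assume {\rm H$_0$}.
\begin{enumerate}[(i)]
\item Let $O\subset\R^d$ be open and let $(g_\e)_\e$ be a random family that is almost surely bounded in $L^2(\R^d)^k$. Then the fields $\theta\in L^2(\Omega)^k$ such that almost surely $\theta^\e\cdot g_\e\to0$ in $\Dc'(O)$ form a closed subspace.
\smallskip\item Let $r_\e:=\mathds1_{D\cap\e F}-\chi_\e$. For all $\theta\in L^2(\Omega)$, we have almost surely $r_\e\theta^\e\to0$ in $L^2(D)$.
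\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta_n\to\theta$ in $L^2(\Omega)^k$. By~(E1), we have almost surely, for all $n$ and all $\psi\in C^\infty_c(O)$,
\[\limsup_{\e\downarrow0}\Big|\int\psi\,(\theta-\theta_n)^\e\cdot g_\e\Big|\le\|\theta-\theta_n\|_{L^2(\Omega)}\|\psi\|_{L^2(\R^d)}\sup_\e\|g_\e\|_{L^2(\R^d)},\]
which proves~(i). For~(ii), let $F^L$ be the union of the inclusions of diameter larger than $L$. If $x\in D\cap\e I_n$ and $\e I_n\not\subset D$, then $\dist(x,\partial D)\le\e\diam(I_n)$. For $\e\le L^{-2}$, such a point lies in $\e F^L$ or in $S_L:=\{x\in D:\dist(x,\partial D)\le\frac1L\}$. Hence, by~(E1),
\[\limsup_{\e\downarrow0}\int_Dr_\e|\theta^\e|^2\le|D|\,\E[\mathds1_{F^L}\theta^2]+|S_L|\,\E[\theta^2].\]
As every inclusion is bounded, the right-hand side tends to $0$ as the integer $L$ tends to infinity.
\end{proof}

\subsection{Cell problems}\label{sec:cell}
The next lemma is the only place where the extension operator is used. Item~(iii) is classical, cf.~\cite[Chapter~8]{JKO}, and we include a proof for completeness.

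\begin{lem}\label{lem:ext}
Assume {\rm H$_0$} and {\rm H$_1(p)$}.
\begin{enumerate}[(i)]
\item If $z\in\Hc$ and $m\nabla z=0$, then $z\in\R+\Hc_0$.
\item If $z\in\Hc_0$, then almost surely $z|_{I_n}\in H^1_0(I_n)$ for all $n$.
\item The infimum in~\eqref{eq:a} is positive for all $\xi\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a typical realization, let $w_\e\in H^1_0(B)$ be such that $K:=\limsup_\e\|m^\e\nabla w_\e\|_{L^2(B)}$ is finite and $m^\e w_\e\to\E[m]w$ in $\Dc'(B)$. By Rellich's theorem, $P_\e w_\e$ is precompact in $L^p(B)$ as $\e\downarrow0$. Since $m^\e P_\e w_\e=m^\e w_\e$ and $m^\e\cvf\E[m]>0$ weakly-$*$ in $L^\infty(B)$, its only limit point is $w$. Therefore,
\begin{equation}\label{eq:rell}
m^\e(w_\e-w)\to0\quad\text{in $L^1(B)$},\qquad\|\nabla w\|_{L^p(B)}\le C_0K.
\end{equation}
Now fix a nonnegative $\zeta\in C^\infty_c(B)$ with $\zeta=1$ on $\frac12B$.

\smallskip\noindent
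(i) Subtracting a constant, we may assume $\E[mz]=0$. Take $w_\e:=\zeta z^\e$. By~(E1), $m^\e\nabla w_\e=(mz)^\e\nabla\zeta$ is bounded in $L^2(B)$ and $m^\e w_\e\cvf0$. So~\eqref{eq:rell} holds with $w=0$, and $\E[|mz|]\int\zeta=\lim_\e\int|m^\e w_\e|=0$.

\smallskip\noindent
(ii) The function $\zeta z^\e$ vanishes almost everywhere in $B\setminus\e F$, hence so does its gradient, and $P_\e(\zeta z^\e)=0$. Choosing $\e$ so small that $\e I_n\subset\frac12B$, we find that $z$ has zero trace on $\partial I_n$.

\smallskip\noindent
(iii) Suppose that the infimum vanishes at $\xi$, hence at $k\xi$ for every integer $k$. By~(E3), there is $\gamma_k\in\Hc$ with $\E[m|k\xi+\nabla\gamma_k|^2]\le1$. Take $w_\e:=\zeta\sin(k\xi\cdot x+\e\gamma_k^\e)$. By~(E1), it converges in $L^2(B)$ to $w:=\zeta\sin(k\xi\cdot x)$, and $K\le\|\nabla\zeta\|_{L^2(B)}+\|\zeta\|_{L^2(B)}$. By~\eqref{eq:rell}, $\nabla(\zeta\sin(k\xi\cdot x))$ is then bounded in $L^p(B)$ uniformly in $k$, which forces $\xi=0$.
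\end{proof}

We now express both cell problems as orthogonality relations in $L^2(\Omega)$.

\begin{lem}\label{lem:cell}
Assume {\rm H$_0$} and {\rm H$_1(p)$}.
\begin{enumerate}[(i)]
\item Let $V:=\{\nabla\gamma+\mathds1_Fc:\gamma\in\Hc,\,c\in L^2(\Omega)^d\}$, and let $J_i$ be the orthogonal projection of $e_i$ onto $V^\perp$ in $L^2(\Omega)^d$. Then~\eqref{eq:a} defines the symmetric positive-definite matrix $\bar a_{ik}=\E[J_i\cdot J_k]$, and
\[e_i-J_i\in\overline V,\qquad\mathds1_FJ_i=0,\qquad\nabla\cdot J_i=0,\qquad\E[J_i]=\bar ae_i.\]
\item We have $v\in\Hc_0$, $0<\E[v]<1$, and
\begin{equation}\label{eq:v-weak}
\E[(1-v)z-\nabla v\cdot\nabla z]=0,\qquad\text{for all $z\in\Hc_0$}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) By~(E3), the infimum in~\eqref{eq:a} is the squared distance from $\xi$ to $V$, that is, $\E[|\xi_iJ_i|^2]$. It is positive for $\xi\ne0$ by Lemma~\ref{lem:ext}(iii). The relation $J_i\perp V$ gives $\mathds1_FJ_i=0$ and, by~(E2), $\nabla\cdot J_i=0$. Finally, $e_k-J_k\in V^{\perp\perp}=\overline V$, so that $\E[J_i]\cdot e_k=\E[J_i\cdot J_k]$.

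\smallskip\noindent
(ii) For a stationary field $\theta$ that is nonnegative or integrable, we have the standard identity
\begin{equation}\label{eq:mt}
\E[\mathds1_F\theta]=\E\Big[\sum_n\mathds1_{0\in I_n}\fint_{I_n}\theta\Big],
\end{equation}
a version of which appears in~\cite[Appendix~A]{BDG}. Indeed, with $\kappa(x,y):=\sum_n|I_n|^{-1}\mathds1_{I_n}(x)\mathds1_{I_n}(y)$, the right-hand side is $\int\E[\kappa(0,y)\theta(y)]\,dy=\int\E[\kappa(-y,0)\theta(0)]\,dy$, and $\int\kappa(-y,0)\,dy=\mathds1_F(0)$.

The fields $\sum_nv_n$ and $\sum_n\nabla v_n$ are measurable (by Galerkin approximation) and stationary (by uniqueness). Testing~\eqref{eq:v} with $v_n$ and using the Cauchy--Schwarz inequality, we get
\[0<\int_{I_n}(v_n^2+|\nabla v_n|^2)=\int_{I_n}v_n\le|I_n|.\]
By~\eqref{eq:mt}, this yields $0<\E[\sum_n(v_n^2+|\nabla v_n|^2)]=\E[v]\le\E[\mathds1_F]<1$. In particular, the series $\sum_nv_n$ converges almost surely in $H^1_\loc(\R^d)$, and $v\in\Hc_0$. For $z\in\Hc_0$, the field $(1-v)z-\nabla v\cdot\nabla z$ vanishes outside $F$, and it has zero integral on each $I_n$ by~\eqref{eq:v} and Lemma~\ref{lem:ext}(ii). Thus~\eqref{eq:v-weak} follows from~\eqref{eq:mt}.
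\end{proof}

\subsection{Averaging result}\label{sec:av}
The following lemma is the heart of the proof. It only involves energy bounds, and not the equation.

\begin{lem}\label{lem:av}
Assume {\rm H$_0$} and {\rm H$_1(p)$}. Let $u_\e\in H^1(\R^d)$ be a random family such that $u_\e$, $\e\nabla u_\e$, and $m^\e\nabla u_\e$ are almost surely bounded in $L^2(\R^d)$, and set $U_\e:=m^\e u_\e/\E[m]$. If $\alpha\in L^2(\Omega)$ and $\beta\in L^2(\Omega)^d$ satisfy
\begin{equation}\label{eq:orth}
\E[\alpha z+\beta\cdot\nabla z]=0,\qquad\text{for all $z\in\Hc_0$},
\end{equation}
then we have almost surely
\[\alpha^\e u_\e+\e\beta^\e\cdot\nabla u_\e-\E[\alpha]U_\e\to0,\qquad\text{in $\Dc'(\R^d)$}.\]
\end{lem}

\begin{proof}
Adding a multiple of $m$ to $\alpha$ changes neither the hypothesis nor the conclusion. We may thus assume $\E[\alpha]=0$, so that~\eqref{eq:orth} holds for all $z\in\R+\Hc_0$. Consider the subspace
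\[W:=\big\{(\nabla\cdot b,\,b+mc)\,:\,b\in\Hc^d,\ c\in L^2(\Omega)^d\big\}\ \subset\ L^2(\Omega)\times L^2(\Omega)^d.\]
For an element of $W$, the product rule and~(E1) give almost surely
\[(\nabla\cdot b)^\e u_\e+\e(b+mc)^\e\cdot\nabla u_\e=\e\nabla\cdot(b^\e u_\e)+\e\,c^\e\cdot m^\e\nabla u_\e\to0,\qquad\text{in $\Dc'(\R^d)$}.\]
By Lemma~\ref{lem:erg}(i) with $g_\e=(u_\e,\e\nabla u_\e)$, it remains to check that $(\alpha,\beta)$ belongs to $\overline W=W^{\perp\perp}$.

Let $(z,Z)\in W^\perp$. Varying $c$, we find $mZ=0$. Choosing $b=\gamma e_i$, we find $\E[Z_i\gamma+z\nabla_i\gamma]=0$ for all $\gamma\in\Hc$, so that $z\in\Hc$ and $\nabla z=Z$ by~(E2). Lemma~\ref{lem:ext}(i) then gives $z\in\R+\Hc_0$, and therefore $\E[\alpha z+\beta\cdot Z]=0$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:main}
The claims on $\E[v]$ and $\bar a$ are contained in Lemma~\ref{lem:cell}, and they make~\eqref{eq:hom} uniquely solvable. Extend $u_\e$ by zero outside $D$ and set $j_\e:=(1-\chi_\e)\nabla u_\e$. Testing~\eqref{eq:dp} with $u_\e$ gives
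\begin{equation}\label{eq:energy}
\int_D\big(u_\e^2+|j_\e|^2+\e^2\chi_\e|\nabla u_\e|^2\big)=\int_Dfu_\e\le\|f\|_{L^2(D)}^2.
\end{equation}
Hence $u_\e$, $j_\e$, $\e\nabla u_\e$, and $m^\e\nabla u_\e=m^\e j_\e$ are bounded in $L^2(\R^d)$, and Lemma~\ref{lem:av} applies. We express first the solution and then the flux in terms of $U_\e=m^\e u_\e/\E[m]$, and we pass to the limit in a third step. All convergences below hold almost surely.

\step1 The resonant term: proof that
\begin{equation}\label{eq:res}
u_\e-(1-\E[v])U_\e\to\E[v]f,\qquad\text{in $\Dc'(D)$}.
\end{equation}
The function $\chi_\e v^\e=\sum_{n:\e I_n\subset D}v_n(\frac\cdot\e)$ belongs to $H^1_0(D)$ and has gradient $\frac1\e\chi_\e(\nabla v)^\e$. For $\psi\in C^\infty_c(D)$, testing~\eqref{eq:dp} with $\psi\chi_\e v^\e$ gives
\[\int_D\psi\chi_\e\big(v^\e(u_\e-f)+\e(\nabla v)^\e\cdot\nabla u_\e\big)=-\e^2\int_D\chi_\e v^\e\nabla\psi\cdot\nabla u_\e\to0.\]
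As $v$ and $\nabla v$ vanish outside $F$, Lemma~\ref{lem:erg}(ii) shows that $(1-\chi_\e)v^\e$ and $(1-\chi_\e)(\nabla v)^\e$ tend to $0$ in $L^2(D)$. We may thus drop the factor $\chi_\e$ on the left, and~(E1) yields
\begin{equation}\label{eq:test-v}
v^\e u_\e+\e(\nabla v)^\e\cdot\nabla u_\e\to\E[v]f,\qquad\text{in $\Dc'(D)$}.
\end{equation}
On the other hand, by~\eqref{eq:v-weak}, Lemma~\ref{lem:av} applies to $(\alpha,\beta)=(1-v,-\nabla v)$ and gives
\[(1-v^\e)u_\e-\e(\nabla v)^\e\cdot\nabla u_\e-(1-\E[v])U_\e\to0,\qquad\text{in $\Dc'(\R^d)$}.\]
The sum of the last two relations is~\eqref{eq:res}.

\step2 The flux: proof that, for $1\le i\le d$,
\begin{align}
J_i^\e\cdot j_\e-\bar ae_i\cdot\nabla U_\e&\to0,\qquad\text{in $\Dc'(\R^d)$},\label{eq:flux1}\\
(e_i-J_i^\e)\cdot j_\e&\to0,\qquad\text{in $\Dc'(D)$}.\label{eq:flux2}
\end{align}
As $J_i$ vanishes in $F$, each pair $(\alpha,\beta)=(J_i\cdot e_k,0)$ satisfies~\eqref{eq:orth}, so Lemma~\ref{lem:av} gives $J_i^\e u_\e-\bar ae_iU_\e\to0$ in $\Dc'(\R^d)$. Taking the divergence proves~\eqref{eq:flux1}, since $\nabla\cdot(J_i^\e u_\e)=J_i^\e\cdot\nabla u_\e=J_i^\e\cdot j_\e$.

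Next, for $\gamma\in\Hc$ and $\psi\in C^\infty_c(D)$, testing~\eqref{eq:dp} with $\e\psi\gamma^\e$ gives
\[\int_D\psi(\nabla\gamma)^\e\cdot(j_\e+\e^2\chi_\e\nabla u_\e)=\e\int_D\gamma^\e\big(\psi(f-u_\e)-\nabla\psi\cdot(j_\e+\e^2\chi_\e\nabla u_\e)\big).\]
By~\eqref{eq:energy} and~(E1), this implies $(\nabla\gamma)^\e\cdot j_\e\to0$ in $\Dc'(D)$. For $c\in L^2(\Omega)^d$, Lemma~\ref{lem:erg}(ii) gives $(\mathds1_Fc)^\e\cdot j_\e=r_\e c^\e\cdot j_\e\to0$ in $L^1(D)$. Hence $\theta^\e\cdot j_\e\to0$ in $\Dc'(D)$ for each $\theta\in V$, and then for each $\theta\in\overline V$ by Lemma~\ref{lem:erg}(i). The choice $\theta=e_i-J_i$ is~\eqref{eq:flux2}.

\step3 Conclusion.\\
Fix a realization for which~\eqref{eq:res}, \eqref{eq:flux1}, and~\eqref{eq:flux2} hold, as well as~(E1) for the fields $|J_i|^2$. From any sequence $\e\downarrow0$, extract a subsequence along which $U_\e\cvf U$ weakly in $L^2(\R^d)$. By~\eqref{eq:flux1} and~\eqref{eq:energy}, we have for all $\psi\in C^\infty_c(\R^d)$,
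\[\Big|\int_{\R^d}U\,\bar ae_i\cdot\nabla\psi\Big|=\lim_{\e\downarrow0}\Big|\int_{\R^d}\psi J_i^\e\cdot j_\e\Big|\le\|f\|_{L^2(D)}\|J_i\|_{L^2(\Omega)}\|\psi\|_{L^2(\R^d)}.\]
As $\bar a$ is invertible, this shows that $U\in H^1(\R^d)$. Since $U$ vanishes outside the Lipschitz domain $D$, it belongs to $H^1_0(D)$. By Steps~1 and~2, and by the bounds~\eqref{eq:energy}, we have along the subsequence
\[u_\e\cvf(1-\E[v])U+\E[v]f,\qquad j_\e\cvf\bar a\nabla U,\qquad\text{weakly in $L^2(D)$},\]
while $\e^2\chi_\e\nabla u_\e\to0$ in $L^2(D)$. Passing to the limit in~\eqref{eq:dp}, we find that $U$ solves~\eqref{eq:hom}, so $U=\bar u$. As the limit does not depend on the subsequence, \eqref{eq:conv} follows.\qed

\subsection{Proof of Theorem~\ref{th:corr}}\label{sec:corr}
We use the usual argument of convergence of energies. Set $G:=f-\bar u$. Given $g\in C^\infty_c(D)$ and $h\in C^\infty_c(D)^d$, consider the following elements of $L^2(D)^{1+2d}$,
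\[X_\e:=\big(u_\e-\bar u,\ \e\chi_\e\nabla u_\e,\ j_\e\big),\qquad Y_\e:=\big(gv^\e,\ g(\nabla v)^\e,\ h_iJ_i^\e\big).\]
By~\eqref{eq:energy}, \eqref{eq:conv}, and~\eqref{eq:hom} tested with $\bar u$,
\[\|X_\e\|^2=\int_D\big((f-2\bar u)u_\e+\bar u^2\big)\to\int_D\big(\E[v]G^2+(1-\E[v])G\bar u\big)=\int_D\big(\E[v]G^2+\nabla\bar u\cdot\bar a\nabla\bar u\big).\]
For the scalar product, we drop $\chi_\e$ as in Step~1 above and use~\eqref{eq:test-v}, (E1), \eqref{eq:flux2}, and~\eqref{eq:conv}. For the norm of $Y_\e$, we use~(E1) with $\E[v^2+|\nabla v|^2]=\E[v]$ and $\E[J_i\cdot J_k]=\bar a_{ik}$. This gives
\[\langle X_\e,Y_\e\rangle\to\int_D\big(\E[v]Gg+h\cdot\bar a\nabla\bar u\big),\qquad\|Y_\e\|^2\to\int_D\big(\E[v]g^2+h\cdot\bar ah\big).\]
Hence, almost surely, for all $g$ and $h$,
\[\lim_{\e\downarrow0}\|X_\e-Y_\e\|^2=\E[v]\int_D(G-g)^2+\int_D(\nabla\bar u-h)\cdot\bar a(\nabla\bar u-h).\]
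The maximum principle gives $0\le v\le1$, so $\|v^\e(G-g)\|_{L^2(D)}\le\|G-g\|_{L^2(D)}$. If $\nabla\bar u$ is bounded, then~(E1) also shows that $\|(\nabla_i\bar u-h_i)J_i^\e\|_{L^2(D)}^2$ converges to the last integral above. Both claims now follow from the triangle inequality, upon letting $g\to G$ and $h\to\nabla\bar u$ in $L^2(D)$.\qed

\end{document}
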